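\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ed}{\mathrm{E}^d}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Analyticity of the random cluster pressure]{Analyticity of the random cluster pressure without cluster expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Ott's theorem that the pressure of the random cluster model is analytic under exponential weak mixing and exponential decay of finite connections. The edge density is written as an explicit series, which converges for complex temperatures by the Weierstrass $M$-test.
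\end{abstract}

\maketitle

\section{Introduction}

This note contains a simpler proof of the main theorem of~\cite{Ott-RC}: the pressure of the random cluster model on $\Z^d$ is analytic at any $\beta$ where the model is exponentially weak mixing and finite connections decay exponentially. That theorem settled the analyticity of the Ising pressure for $\beta>\beta_{\mathrm c}$ in dimension $d\geq 3$.

Ott's proof builds on~\cite{Ott-Ising}. It starts from a space-time mixing theorem for the Glauber dynamic, due to Harel and Spinka~\cite{HS}. A block coarse-graining and the domination theorem of~\cite{LSS} then give a coupling with a factorization property. This turns the partition function into that of a polymer model, and the cluster expansion and Vitali's theorem conclude. The only later treatment we know of, by D'Alimonte and Gassmann~\cite{DG}, takes Ott's coupling as an input and refines the expansion.

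We work with the edge density instead of the partition function. A Glauber update carries out one of three instructions: close the edge, open it, or open it exactly when its endpoints are already connected. The instructions do not involve $\beta$; only their probabilities do. We show that the state of an edge can be read from a set of independent instructions whose size has an exponential moment. The edge density is then a sum of products of three explicit functions of $\beta$, and Kesten's argument for Bernoulli percolation~\cite{Kesten} applies to it.

There is no partition function to divide by, so the factorization property, the polymers and the cluster expansion are not needed. The probabilistic part is also lighter. It uses no block lattice and no comparison with Bernoulli percolation, and the one mixing estimate it requires is proved here (Lemma~\ref{lem:relax}). Only textbook facts are quoted.

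\section{Random cluster model and main results}

\subsection{Notations}

Distances and diameters refer to $\|\cdot\|_\infty$, while paths and connected sets refer to nearest neighbours. In $\Z^d$ or $\Z^{d+1}$, let $B_r(x)$ be the ball of radius $r$ around $x$. We use the two-sided boundary
\[
\partial S=\{x:\ B_1(x)\text{ meets both $S$ and its complement}\}.
\]
Let $\Ed$ be the edge set of $\Z^d$. For $v\in\Z^d$, let $E_r(v)$ be the set of edges with both endpoints in $B_r(v)$, and $\Lambda_r(v)$ the set of those with at least one. The centre is omitted when it is $0$. A configuration $\omega\in\{0,1\}^{\Ed}$ is identified with its set of open edges.

\subsection{Random cluster model}

Fix $q\geq 1$. Let $\beta\geq0$, let $F\subset\Ed$ be finite with vertex set $V_F$, and let $\eta$ be a configuration. The random cluster measure on the configurations equal to $\eta$ outside $F$ is
\[
\Phi^\eta_{F,\beta}(\omega)=\frac{1}{Z^\eta_{F,\beta}}(e^\beta-1)^{|\omega\cap F|}q^{\kappa_F(\omega)},
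\]
where $\kappa_F(\omega)$ counts the clusters of $\omega$ that meet $V_F$. The pressure is the van Hove limit of $|V_F|^{-1}\log Z^\eta_{F,\beta}$. Any volumes and boundary conditions give the same value, so that
\[
\psi(\beta)=\lim_{N\to\infty}\frac1{|B_N|}\log Z^0_{E_N,\beta}.
\]
We use two standard facts, see~\cite[Chapters 3 and 4]{Grimmett}.
\begin{itemize}
\item[(F1)] Given the other edges, $e\in F$ is open with probability $1-e^{-\beta}$ if its endpoints are connected in $\omega\setminus e$, and with probability $\frac{e^\beta-1}{e^\beta-1+q}\leq 1-e^{-\beta}$ if they are not.
\item[(F2)] If $F\subset F'$, the marginal of $\Phi^\eta_{F',\beta}$ on $F$ lies stochastically between those of $\Phi^0_{F,\beta}$ and $\Phi^1_{F,\beta}$.
\end{itemize}

The hypotheses are those of~\cite{Ott-RC}. Each bound is to hold for every $a>1$, with some $c=c(a)>0$, for all large $N$.
\begin{itemize}
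\item[(H1)] The marginals on $\Lambda_N$ of $\Phi^0_{\Lambda_{aN},\beta}$ and $\Phi^1_{\Lambda_{aN},\beta}$ are within $e^{-cN}$ in total variation.
\item[(H2)] One of the following two alternatives holds.
\begin{itemize}
\item[(H2.1)] With $\Phi^1_{E_{aN},\beta}$-probability at least $1-e^{-cN}$, all clusters of $\omega\cap E_N$ have diameter at most $N/100$.
\item[(H2.2)] For some $\eta=\eta(a,N)$, with $\Phi^\eta_{E_{aN},\beta}$-probability at least $1-e^{-cN}$, one cluster of $\omega\cap E_N$ touches all faces of $B_N$ and the others have radius at most $N/100$.
\end{itemize}
\end{itemize}

\subsection{Results}

Write $U_\epsilon=\{z\in\mathbb C:\ |z-\beta|<\epsilon\}$.

\begin{theorem}[{\cite[Theorem 2.1]{Ott-RC}}]\label{thm:main}
Assume that \textup{(H1)} and \textup{(H2)} hold at $\beta\geq0$. Then, for some $\epsilon>0$, the pressure $\psi$ extends to an analytic function on $U_\epsilon$.
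\end{theorem}

As explained in~\cite{Ott-RC}, the hypotheses hold for $q\geq1$ and $\beta<\beta_{\mathrm c}$ by~\cite{DRT}, and for $q=2$, $d\geq3$ and $\beta>\beta_{\mathrm c}$ by~\cite{Bodineau,DGR,Pisztora}. This gives the applications to the Potts and Ising models.

We obtain Theorem~\ref{thm:main} by integrating the edge density, which is covered by the next statement.

\begin{theorem}\label{thm:local}
Under the same assumptions there is $\epsilon>0$ with the following property. For every function $g$ of finitely many edges, there is an analytic function $\Theta_g$ on $U_\epsilon$ such that, for every real $\beta'\geq0$ in $U_\epsilon$,
\[
\lim_{N\to\infty}\ \sup_{F\supset\Lambda_N}\ \sup_\eta\ \big|\Phi^\eta_{F,\beta'}(g)-\Theta_g(\beta')\big|=0.
\]
\end{theorem}

Analyticity of local observables appears in~\cite{Ott-RC} with a radius depending on $g$. A common radius was first obtained in~\cite{DG}, together with a growth bound that we do not consider.

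\subsection{Comments and related works}

The idea of deriving analyticity from coupling from the past~\cite{PW} and a space-time cluster of bad regions is Ott's~\cite{Ott-Ising,Ott-RC}. The recursion in Lemma~\ref{lem:relax} is that of Martinelli and Olivieri~\cite{MO}, which was extended to the random cluster model in~\cite{HS}. We need only superpolynomial decay, and this follows from the recursion in a few lines. In Lemma~\ref{lem:screen}, rerouting a path through crossing clusters is classical (see~\cite{Pisztora,PG}), and the parity argument is Tim\'ar's~\cite{Timar}.

The summation in Section~\ref{sec:proof} is Kesten's method~\cite{Kesten}, developed further for Bernoulli percolation by Panagiotis and Georgakopoulos~\cite{PG}. Glauber dynamics with complex weights were used by Liu, Wang, Yin and Yu~\cite{LWYY} to find zero-free regions for other models. Our contribution is to see that the three instructions bring the random cluster model within reach of Kesten's method under (H1) and (H2), and to arrange the proof accordingly.

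On its way to Theorem~\ref{thm:main}, the proof in~\cite{Ott-RC} shows that the partition functions of large tori have no zeros near $\beta$. We neither use nor reprove that intermediate step.

\section{Glauber dynamic}

\subsection{Representation with three letters}

An \emph{update} is a pair $u=(e,t)\in\Ed\times\Z$, where $t$ is the time. Time intervals are intervals of $\Z$. Order the edges lexicographically by their midpoints, and order the updates first by time, then by edge. This order is translation invariant.

A \emph{history} is a map $X:\Ed\times\Z\to\{0,1\}$. We write $X_t=X(\cdot,t)$. For $u=(e,t)$, let $X[u]$ be the configuration just after $u$: it equals $X_t$ on the edges $f\leq e$ and $X_{t-1}$ on the others.

Give each update a \emph{letter} $\ell_u\in\{0,1,*\}$. A history $X$ \emph{follows the letters} on a finite set $D$ of updates if, for all $u=(e,t)\in D$,
\[
X(u)=\begin{cases}
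\ell_u&\text{if }\ell_u\in\{0,1\},\\
\mathbf 1\{\text{the endpoints of $e$ are connected in }X[u]\setminus e\}&\text{if }\ell_u=*.
\end{cases}
\]
The right side is a non-decreasing function of the values of $X$ at earlier updates. By induction along $D$, any values outside $D$ extend to exactly one history that follows the letters on $D$, and this history is non-decreasing in those values.

For $b\in\{0,1\}$, let $X^{D,b}$ be the extension of the constant $b$. It depends only on the letters in $D$. Every history $X$ that follows the letters on $D$ satisfies
\[
X^{D,0}\leq X\leq X^{D,1}.
\]
We say that $D$ \emph{determines} $u$ if $X^{D,0}(u)=X^{D,1}(u)$. In that case all histories that follow the letters on $D$ agree at $u$. In particular, any finite $D'\supset D$ determines $u$ as well.

So far there is no temperature. For a probability vector $\nu$ on $\{0,1,*\}$, let $\p_\nu$ make the letters independent with law $\nu$. Set
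\[
w_z(0)=e^{-z},\qquad w_z(1)=\frac{e^z-1}{e^z-1+q},\qquad w_z(*)=1-w_z(0)-w_z(1).
\]
These functions are analytic near $[0,\infty)$. For $\beta\geq0$, $w_\beta$ is a probability vector, and we write $\p_\beta$ for $\p_{w_\beta}$.

By (F1), under $\p_\beta$ an update resamples its edge from the conditional law given the other edges. Let $D=F\times(s,s']$ and sample $\omega$ from $\Phi^\eta_{F,\beta}$, independently of the letters. Let $X$ follow the letters on $D$, with $X(e,t)=\omega_e$ outside $D$. Then $X_t$ and $X[(e,t)]$ have law $\Phi^\eta_{F,\beta}$ for all $e\in\Ed$ and $t\in(s,s']$. We call $X$ the \emph{stationary history} on $D$ with boundary condition $\eta$.

\subsection{Relaxation}

Let $Q_n(v,t)=\Lambda_n(v)\times(t-n,t]$ and $Q_n=Q_n(0,0)$. Define
\[
\rho(n)=\max_{e\ni0}\ \p_\beta\big(Q_n\text{ does not determine }(e,0)\big).
\]
This is non-increasing in $n$.

\begin{lemma}\label{lem:relax}
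Under \textup{(H1)}, $\rho(n)$ tends to $0$ faster than any power of $n$.
\end{lemma}

\begin{proof}
Let $\Delta(r)=\max_{e\ni0}\big[\Phi^1_{\Lambda_r,\beta}(\omega_e)-\Phi^0_{\Lambda_r,\beta}(\omega_e)\big]$. It is non-increasing by (F2). So (H1) with $a=2$ gives $c>0$ such that $\Delta(r)\leq e^{-cr}$ for large $r$.

Take $r\leq n$ and let $D=\Lambda_r\times(-n,0]\subset Q_n$. The configuration $X^{D,b}_0$ results from $n$ steps of a monotone finite Markov chain with invariant law $\Phi^b_{\Lambda_r,\beta}$. This chain converges, because one step closes all of $\Lambda_r$ with positive probability. Hence $\lim_n\rho(n)\leq\Delta(r)$ for every $r$, and $\rho(n)\to0$.

Next we show that
\begin{equation}\label{eq:rec}
\rho(2n)\leq|\Lambda_r|\,\rho(n)^2+\Delta(r)\qquad\text{for }r\leq n.
\end{equation}
Fix $e\ni0$. Let $A$ be the event that $Q_{2n}$ does not determine $(e,0)$. Let $G$ be the event that $Q_{2n}$ determines all of $\Lambda_r\times\{-n\}$; it depends only on letters at times $\leq-n$. Since $Q_n(v,-n)\subset Q_{2n}$ for $v\in B_r$, we have $\p_\beta(G^c)\leq|\Lambda_r|\rho(n)$. On $A$, the set $Q_n$ does not determine $(e,0)$ either, and this last event is independent of $G$. Thus $\p_\beta(A\cap G^c)\leq|\Lambda_r|\rho(n)^2$.

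Let $X$ be a stationary history on $Q_{2n}$. Let $Y^b$ follow the letters on $D$, equal $X$ on $\Lambda_r\times\{-n\}$, and equal $b$ elsewhere. Always $Y^0\leq Y^1$, and on $G$ monotonicity gives
\[
Y^0\leq X^{Q_{2n},0}\leq X^{Q_{2n},1}\leq Y^1.
\]
Now $Y^b_0$ is obtained by running the chain above from $X_{-n}\cap\Lambda_r$. This initial state is independent of the letters in $D$, and by (F2) its law lies between the two invariant laws. As the chains are monotone,
\[
\p_\beta(A\cap G)\leq\E_\beta\big[Y^1(e,0)-Y^0(e,0)\big]\leq\Phi^1_{\Lambda_r,\beta}(\omega_e)-\Phi^0_{\Lambda_r,\beta}(\omega_e).
\]
This proves~\eqref{eq:rec}.

Suppose that $r$ is large, $r\leq n$ and $\rho(n)\leq e^{-cr/2}$. With $r'=\lceil3r/2\rceil\leq2n$, \eqref{eq:rec} gives
\[
\rho(2n)\leq(|\Lambda_r|+1)e^{-cr}\leq e^{-cr'/2},
\]
so the pair $(r',2n)$ has the same properties as $(r,n)$. A first such pair $(r_0,n_0)$ exists because $\rho(n)\to0$. Therefore $\rho(2^kn_0)\leq\exp(-\frac c2(3/2)^k)$ for all $k$, and the lemma follows since $\rho$ is non-increasing.
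\end{proof}

\section{Determining set: construction and properties}

In this section we find a small set of letters from which a given part of the configuration can be read.

\begin{theorem}\label{thm:set}
Assume \textup{(H1)} and \textup{(H2)}. There are $\lambda>1$ and a neighbourhood $\calN$ of $w_\beta$ among probability vectors such that, for every $m\geq0$, one can associate to the letters a set of updates $\calD$ with the following properties.
\begin{itemize}
\item[(i)] For finite $D$, the event $\{\calD=D\}$ depends only on the letters in $D$.
\item[(ii)] When $\calD$ is finite, it determines every update of $\Lambda_m\times\{0\}$.
\item[(iii)] $\E_\nu[\lambda^{|\calD|}]<\infty$ for all $\nu\in\calN$.
\end{itemize}
\end{theorem}

\subsection{Screening of long connections}

Let $n\geq3$ be an integer, to be chosen in Section~\ref{sec:volume}, and fix an alternative of (H2) that holds. Call a cluster of $\omega\cap E_n(v)$ \emph{large} if its diameter is at least $n$. We say that $\omega$ is \emph{regular at $v$} if
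\begin{itemize}
\item in case (H2.1), $\omega\cap E_n(v)$ has no large cluster;
\item in case (H2.2), it has exactly one, and that cluster touches all faces of $B_n(v)$.
\end{itemize}

\begin{lemma}\label{lem:screen}
Let $S\subset\Z^d$ be connected and let $\omega$ be regular at every $v\in\partial S$. Let $\omega'$ agree with $\omega$ on the edges with an endpoint in $S$, and on $E_n(v)$ for every $v\in\partial S$. If two vertices of $S$ are connected in $\omega'$, they are connected in $\omega$.
\end{lemma}

\begin{proof}
Take an $\omega'$-open path between the two vertices. Its edges with an endpoint in $S$ are open in $\omega$. So it suffices to consider a maximal piece $\gamma$ of the path outside $S$, and to connect its ends $v,v'$ in $\omega$. Both ends are adjacent to $S$, hence in $\partial S$.

If $\gamma$ lies in $B_n(v)$ or in $B_n(v')$, it is open in $\omega$. Otherwise, following $\gamma$ from $v$ shows that $v$ belongs to a large cluster of $\omega\cap E_n(v)$, and likewise for $v'$. We are then in case (H2.2). For $x\in\partial S$, let $K_x$ be the large cluster of $\omega\cap E_n(x)$. If $x,y\in\partial S$ are neighbours, $K_x$ crosses $B_n(x)$ in the direction $y-x$. It thus contains a path in $B_n(x)\cap B_n(y)$ of diameter at least $2n-1$, which must lie in $K_y$ too. It remains to show that $v'$ belongs to the connected component $H$ of $v$ in $\partial S$.

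Call an edge \emph{cut} if exactly one of its endpoints is in $S$; both are then in $\partial S$. \emph{Mark} the cut edges whose endpoints are in $H$. If a unit square has a marked edge, its four corners are in $\partial S$, hence in $H$, so all its cut edges are marked. Every unit square therefore has an even number of marked edges. The same holds for every closed path, since it is a sum of unit squares modulo $2$. Close $\gamma$ by a path from $v'$ to $v$ through the connected set $S$. The result has exactly two cut edges, one at $v$ and one at $v'$. The first is marked, hence so is the second, and $v'\in H$.
\end{proof}

\subsection{Good sites}

A site $x=(v,t)\in\Z^{d+1}$ is \emph{good} if
\begin{itemize}
\item $Q_{2n}(x)$ determines every update of $E_n(v)\times\{t-1,t\}$, and
\item $X^{Q_{2n}(x),0}[u]$ is regular at $v$ for every update $u$ with time $t$.
\end{itemize}
Otherwise it is \emph{bad}. This depends only on the letters in $Q_{2n}(x)$. If $x$ is good and $u$ has time $t$, then $X[u]\cap E_n(v)$ is the same for all histories $X$ that follow the letters on $Q_{2n}(x)$, and $X[u]$ is regular at $v$.

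\begin{lemma}\label{lem:good}
Under \textup{(H1)} and \textup{(H2)}, $\p_\beta(0\text{ is bad})$ tends to $0$ faster than any power of $n$.
\end{lemma}

\begin{proof}
For $v\in B_n$ and $t\in\{-1,0\}$ we have $Q_n(v,t)\subset Q_{2n}$. So the first condition fails with probability at most $2|E_n|\rho(n)$.

Let $X$ be the stationary history on $E_{3n}\times(-2n,0]\supset Q_{2n}$, with the boundary condition given by (H2) for $a=3$ and $N=n$. When the first condition holds, the second can be checked on $X$. At most $|E_n|+1$ fixed updates $u$ with time $0$ need checking, since only the edges of $E_n$ matter. For each of them, by stationarity and (H2), $X[u]$ fails to be regular at $0$ with probability at most $e^{-cn}$. Thus, for large $n$,
\[
\p_\beta(0\text{ is bad})\leq2|E_n|\rho(n)+(|E_n|+1)e^{-cn},
\]
and Lemma~\ref{lem:relax} applies.
\end{proof}

\subsection{Information cluster}

Let $O=B_m\times\{0\}\subset\Z^{d+1}$, and let $\calC$ be the connected component containing $O$ of the set
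\[
O\cup\bigcup_{x\text{ bad}}B_1(x).
\]
By construction,
\begin{equation}\label{eq:closed}
\text{if $x$ is bad and $B_1(x)$ meets $\calC$, then $B_1(x)\subset\calC$.}
\end{equation}
Define
\[
\calD=\bigcup_{x:\ \operatorname{dist}(x,\calC)\leq2}Q_{2n}(x).
\]

\begin{lemma}\label{lem:determine}
If $\calC$ is finite, then $\calD$ determines every update $(e,t)$ such that $e$ has an endpoint $i$ with $(i,t)\in\calC$.
\end{lemma}

\begin{proof}
Suppose not. There are finitely many such updates; let $u=(e,t)$ be the first one that is not determined. Write $e=\{i,j\}$ with $(i,t)\in\calC$, and set
\[
\omega=X^{\calD,0}[u],\qquad\omega'=X^{\calD,1}[u]\setminus e.
\]
We have $X^{\calD,0}(u)=0$ and $X^{\calD,1}(u)=1$, so $\ell_u=*$. Hence $i$ and $j$ are connected in $\omega'$ but not in $\omega$.

If $(v,t)$ is a good site within distance $1$ of $\calC$, then $X^{\calD,0}[u]$ and $X^{\calD,1}[u]$ agree on $E_n(v)$. Therefore
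\begin{equation}\label{eq:agree}
e\notin E_n(v),\qquad\omega=\omega'\text{ on }E_n(v),\qquad\omega\text{ is regular at }v.
\end{equation}
In particular $(i,t)$ is bad, and $(j,t)\in\calC$ by~\eqref{eq:closed}. Let $S$ be the connected component of $\{v:(v,t)\in\calC\}$ containing $i$ and $j$. We check the assumptions of Lemma~\ref{lem:screen}.

Let $v\in\partial S$. If $(v,t)$ were bad, \eqref{eq:closed} would give $B_1(v)\subset S$, which is false. So $(v,t)$ is good and~\eqref{eq:agree} holds.

Let $f\neq e$ be an edge with an endpoint $v\in S$. If $(v,t)$ is good, then $\omega_f=\omega'_f$ by~\eqref{eq:agree}. If it is bad, both $(v,t)$ and $(v,t-1)$ are in $\calC$ by~\eqref{eq:closed}. The last update of $f$ before $u$ is then determined, by the choice of $u$, and again $\omega_f=\omega'_f$. Finally, $\omega_e=\omega'_e=0$.

Lemma~\ref{lem:screen} now connects $i$ to $j$ in $\omega$, a contradiction.
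\end{proof}

\subsection{Volume bound, proof of Theorem~\ref{thm:set}}\label{sec:volume}

Let $M=(20n+3)^{d+1}$. By Lemma~\ref{lem:good}, we can fix $n\geq 3$ so that $\nu=w_\beta$ satisfies
\begin{equation}\label{eq:criterion}
\p_\nu\big(B_1(0)\text{ contains a bad site}\big)<\frac1{2M^2}.
\end{equation}
The left side is a polynomial in $\nu$, so~\eqref{eq:criterion} holds on a neighbourhood $\calN$ of $w_\beta$.

\begin{lemma}\label{lem:volume}
For $\nu\in\calN$ and $k\geq1$, one has $\p_\nu(|\calC|\geq Mk)\leq(2M^2)^{|O|}\,2^{-k}$.
\end{lemma}

\begin{proof}
Suppose that $|\calC|\geq Mk$, with $\calC$ possibly infinite. Let $T\ni0$ be a maximal subset of $\calC$ whose points are more than $5n$ apart. Every site of $\calC$ is within $5n$ of $T$. Hence $|T|\geq k$, and $T$ is connected by jumps of length at most $10n+1$. Choose a subset of $T$ with exactly $k$ points that contains $0$ and is connected by such jumps. Going around a spanning tree shows that it is the range of a walk from $0$ with $2(k-1)$ jumps. So there are at most $M^{2k}$ possibilities for this subset.

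For each of its points $x\notin O$, the ball $B_1(x)$ contains a bad site. For points more than $5n\geq4n+3$ apart, these events depend on disjoint sets of letters. By~\eqref{eq:criterion} and a union bound, the probability in the statement is at most $M^{2k}(2M^2)^{|O|-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:set}]
The event $\{\calC=C\}$ depends only on which sites within distance $2$ of $C$ are bad. This gives (i). Lemma~\ref{lem:determine} gives (ii), as $O\subset\calC$. Finally, $|\calD|\leq L|\calC|$ with $L=5^{d+1}|Q_{2n}|$. So Lemma~\ref{lem:volume} gives (iii) for any $\lambda>1$ with $\lambda^{LM}<2$. Neither $\lambda$ nor $\calN$ depends on $m$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Local functions, proof of Theorem~\ref{thm:local}}

Take $\lambda$ and $\calN$ from Theorem~\ref{thm:set}. Let $\nu(\ell)=(1-\delta)w_\beta(\ell)+\delta/3$, with $\delta>0$ so small that $\nu\in\calN$ and $\lambda(1-\delta)\geq1$. Then $w_\beta(\ell)<\lambda\nu(\ell)$ for each of the three letters. By continuity, there is $\epsilon\in(0,1)$ such that
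\begin{equation}\label{eq:majorant}
|w_z(\ell)|\leq\lambda\nu(\ell)\qquad\text{for all }z\in U_\epsilon,\ \ell\in\{0,1,*\},
\end{equation}
the functions $w_z(\ell)$ are analytic on $U_\epsilon$, and $w_{\beta'}\in\calN$ for all real $\beta'\geq0$ in $U_\epsilon$.

Let $g$ depend only on the edges of $\Lambda_m$, and let $\calD$ be the corresponding set. Consider the pairs $(D,\ell)$ where $D$ is finite and $\ell\in\{0,1,*\}^D$ is a choice of letters for which $\calD=D$. This makes sense by (i). Summing over these countably many pairs, define
\[
\Theta_g(z)=\sum_{(D,\ell)}g\big(X_0^{D,0}\big)\prod_{u\in D}w_z(\ell_u).
\]
The coefficient $g(X_0^{D,0})$ is a function of $(D,\ell)$ alone, so each term is analytic on $U_\epsilon$. By~\eqref{eq:majorant} and (iii), the suprema over $U_\epsilon$ of the moduli of the terms add up to at most
\[
\|g\|_\infty\sum_{(D,\ell)}\lambda^{|D|}\prod_{u\in D}\nu(\ell_u)=\|g\|_\infty\,\E_\nu\big[\lambda^{|\calD|}\big]<\infty.
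\]
By the Weierstrass $M$-test, $\Theta_g$ is analytic on $U_\epsilon$.

Now let $\beta'\geq0$ be in $U_\epsilon$. By (iii), $\calD$ is finite $\p_{\beta'}$-almost surely, so $\Theta_g(\beta')=\E_{\beta'}[g(X_0^{\calD,0})]$. For $F\supset\Lambda_N$, let $X$ be the stationary history on $F\times(-N,N]$ with boundary condition $\eta$, at inverse temperature $\beta'$. If $\calD\subset\Lambda_N\times(-N,N]$, then $X$ follows the letters on $\calD$, and $g(X_0)=g(X_0^{\calD,0})$ by (ii). Hence
\[
\big|\Phi^\eta_{F,\beta'}(g)-\Theta_g(\beta')\big|\leq2\|g\|_\infty\,\p_{\beta'}\big(\calD\not\subset\Lambda_N\times(-N,N]\big).
\]
The right side does not depend on $F$ or $\eta$, and tends to $0$ as $N\to\infty$.\qed

\subsection{The pressure, proof of Theorem~\ref{thm:main}}

Keep the same $\epsilon$, and let $g(\omega)=\sum_{k=1}^d\omega_{\{0,\mathrm e_k\}}$, where $\mathrm e_1,\dots,\mathrm e_d$ is the standard basis. For real $s>0$ in $U_\epsilon$,
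\[
\frac{\mathrm d}{\mathrm ds}\,\frac{\log Z^0_{E_N,s}}{|B_N|}=\frac1{1-e^{-s}}\,\frac1{|B_N|}\sum_{e\in E_N}\Phi^0_{E_N,s}(\omega_e).
\]
This lies in $[0,d]$ by (F1). It converges to $\Theta_g(s)/(1-e^{-s})$, by Theorem~\ref{thm:local} applied to the translates of $E_N$, because the proportion of vertices within any fixed distance of the faces of $B_N$ tends to $0$. By dominated convergence, for every real $\beta'\geq0$ in $U_\epsilon$,
\[
\psi(\beta')=\psi(\beta)+\int_\beta^{\beta'}\frac{\Theta_g(s)}{1-e^{-s}}\,\mathrm ds.
\]
As $\epsilon<1$, the only possible zero of $1-e^{-z}$ in $U_\epsilon$ is the simple one at $z=0$. If $0\in U_\epsilon$, then $\Theta_g(0)=0$, since all edges of $F$ are closed under $\Phi^\eta_{F,0}$. So the integrand is analytic on the disc $U_\epsilon$, and its primitive with value $\psi(\beta)$ at $\beta$ is the required extension of $\psi$.\qed

\end{document}
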